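\documentclass[12pt]{amsart}

\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title{Rational self-affine tiles and stable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Self-affine tile, tiling, stable pair, dilation lemma}

\subjclass[2020]{52C22, 11A63, 28A80}

\begin{document}
\begin{abstract}
Steiner and Thuswaldner showed that the self-affine tile attached to an expanding algebraic number and a standard digit set tiles its representation space by the lattice generated by the differences of digits and their multiples by powers of the base.
Their proof uses Fourier analysis in number fields and a theorem of Cerveau, Conze, and Raugi on invariant sets of transfer operators.
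We give a short combinatorial proof of the full theorem that needs neither.
Its main step is a statement on monoids of periodic maps, which follows from the identity $(a+b)^p = a^p+b^p$ in characteristic~$p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbf{A}$ be an expanding $n \times n$ integer matrix and let $\mathcal{D}$ be a complete residue system of $\mathbb{Z}^n/\mathbf{A}\mathbb{Z}^n$.
The non-empty compact set $\mathcal{T} \subset \mathbb{R}^n$ with
\[
\mathbf{A}\,\mathcal{T} = \mathcal{T} + \mathcal{D}
\]
is an \emph{integral self-affine tile}.
It is not hard to see that its translates by~$\mathbb{Z}^n$ cover almost every point the same number of times.
Finding a lattice for which this number equals one is much harder.
Gr\"ochenig and Haas~\cite{GH94} solved this problem for $n=1$, and Lagarias and Wang~\cite{LW97} solved it in all dimensions.
If the characteristic polynomial of~$\mathbf{A}$ is irreducible, the smallest $\mathbf{A}$-invariant lattice containing $\mathcal{D}-\mathcal{D}$ has the required property.

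Steiner and Thuswaldner~\cite{ST15} extended the irreducible case to rational matrices or, equivalently, to expanding algebraic numbers~$\alpha$ that need not be integral.
The tile then lies in a product of $\mathbb{R}^n$ with finitely many $\mathfrak{p}$-adic fields.
Their proof follows the strategy of \cite{GH94,LW97}.
A failure of the tiling property yields an eigenvector of a contact matrix, which the Fourier transform turns into an eigenfunction of a transfer operator.
After the $\mathfrak{p}$-adic coordinates have been removed, the zero set of this function is analyzed with a structure theorem of Cerveau, Conze, and Raugi~\cite{CCR96} and with strong approximation.
We know of no other proof.
Later work has enlarged the class of digit systems: Rossi, Steiner, and Thuswaldner~\cite{RST21} treat arbitrary expanding rational matrices, and An and He~\cite{AH26} treat arbitrary tile digit sets for integer matrices.
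In that generality, the periodic tilings they obtain are multiple tilings.

The aim of this paper is an elementary proof of the theorem of Steiner and Thuswaldner, stated below as Theorem~\ref{t:tiling}.
We let three kinds of maps act on~$\mathbb{Z}[\alpha]$: translations, multiplication by~$\alpha$, and deletion of the last digit.
Two points form a \emph{stable pair} if, after any sequence of these maps, a further sequence sends them to the same point.
The differences of stable pairs form an ideal, and the tiling property follows quickly once this ideal is known to be nonzero.
So it suffices to find a single stable pair of distinct points.
This is done in Theorem~\ref{t:stable} by a computation in a group ring.
The $\mathfrak{p}$-adic factors play no role in this step.
The only outside result used in the proof of Theorem~\ref{t:tiling} is the classical fact that the $S$-integers of a number field form a lattice.

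Several of the ideas come from other subjects.
Stable pairs were introduced by Culik, Karhum\"aki, and Kari~\cite{CKK02} for the road coloring problem, and our cliques are modeled on the $F$-cliques of Adler, Goodwyn, and Weiss~\cite{AGW77} and Trahtman~\cite{Tra09}.
Lemma~\ref{l:dilation} is a variant of the dilation lemma of Tijdeman~\cite{Tij95}, proved by the Frobenius argument found in \cite{Sze98,CM99}.
Passing from dilations to a product of binomials, and merging parallel binomials, are ideas of Kari and Szabados~\cite{KS20}.
What we add is the application of these tools to digit systems, together with the argument in the proof of Theorem~\ref{t:stable} that makes the binomials parallel.
Synchronization of carries also occurs, for integer bases and with a Fourier analytic proof, in the work of Zhou~\cite{Zho26}.
The facts on lattices, measures, and coverings in Section~\ref{s:tiling} are standard (cf.\ \cite{LW96} and \cite[Section~3]{ST15}), and we include their proofs.

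\section{Basic definitions and main results} \label{s:results}

\subsection*{Representation space}
Let $\alpha$ be an \emph{expanding} algebraic number, that is, all its conjugates have modulus greater than~$1$.
Let $\mathcal{O}$ be the ring of integers of $K = \mathbb{Q}(\alpha)$, and write $\alpha\mathcal{O} = \mathfrak{a}\mathfrak{b}^{-1}$ with coprime ideals $\mathfrak{a}, \mathfrak{b} \subseteq \mathcal{O}$.
Let $S_\alpha$ consist of the infinite primes of~$K$ and the prime divisors of~$\mathfrak{b}$.
With $K_\mathfrak{p}$ denoting the completion of $K$ at~$\mathfrak{p}$, put
\[
\mathbb{K}_\infty = \prod_{\mathfrak{p} \mid \infty} K_\mathfrak{p}\,, \qquad
\mathbb{K}_\mathfrak{b} = \prod_{\mathfrak{p} \mid \mathfrak{b}} K_\mathfrak{p}\,, \qquad
\mathbb{K}_\alpha = \mathbb{K}_\infty \times \mathbb{K}_\mathfrak{b}\,.
\]
We regard $K$ as a subring of~$\mathbb{K}_\alpha$ via the diagonal embedding, and we fix a Haar measure $\mu$ on~$\mathbb{K}_\alpha$.
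Since $|\alpha|_\mathfrak{p} > 1$ for all $\mathfrak{p} \in S_\alpha$, multiplication by $\alpha^{-1}$ is a contraction of~$\mathbb{K}_\alpha$.
A \emph{lattice} is a discrete subgroup with compact quotient.

\subsection*{Rational self-affine tiles}
A \emph{standard digit set} for~$\alpha$ is a complete residue system $\mathcal{D}$ of the finite group $\mathbb{Z}[\alpha]/\alpha\mathbb{Z}[\alpha]$.
The associated \emph{rational self-affine tile} is
\[
\mathcal{F} = \bigg\{\sum_{j=1}^\infty d_j \alpha^{-j}:\, d_j \in \mathcal{D}\bigg\} \subset \mathbb{K}_\alpha\,.
\]
It is compact, being a continuous image of~$\mathcal{D}^\mathbb{N}$, and it satisfies
\begin{equation} \label{e:set}
\alpha^k \mathcal{F} = \mathcal{F} + \mathcal{D}_k\,, \qquad \mbox{where} \quad \mathcal{D}_k = \mathcal{D} + \alpha \mathcal{D} + \cdots + \alpha^{k-1} \mathcal{D} \quad (k \ge 1).
\end{equation}
We write $\mathfrak{z} = \mathbb{Z}\langle \alpha, \mathcal{D}\rangle$ for the smallest $\alpha$-invariant subgroup of $\mathbb{Z}[\alpha]$ containing $\mathcal{D}-\mathcal{D}$.
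In other words, $\mathfrak{z}$ is the ideal of $\mathbb{Z}[\alpha]$ generated by $\mathcal{D}-\mathcal{D}$.
A family of compact sets is a \emph{tiling} if almost every point lies in exactly one member of the family.

\begin{theorem}[{\cite[Theorem~2]{ST15}}] \label{t:tiling}
For every expanding algebraic number~$\alpha$ and every standard digit set~$\mathcal{D}$, the family $\{\mathcal{F} + x:\, x \in \mathbb{Z}\langle \alpha, \mathcal{D}\rangle\}$ is a tiling of~$\mathbb{K}_\alpha$.
\end{theorem}

Identify $\mathbb{K}_\infty$ with $\mathbb{K}_\infty \times \{0\}$, and let $\mu_\infty$ be its Lebesgue measure.
The \emph{intersective tile} at $x \in \mathbb{Z}[\alpha]$ is $\mathcal{G}(x) = (\mathcal{F}+x) \cap \mathbb{K}_\infty$.
In Section~\ref{s:intersective} we deduce the following results of \cite[Theorems~1 and~3]{ST15} from Theorem~\ref{t:tiling}.

\begin{corollary} \label{c:slices}
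Under the assumptions of Theorem~\ref{t:tiling}, the following assertions hold.
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item \label{c:i}
$\mathcal{F}$ is the closure of its interior, and $\mu(\partial\mathcal{F}) = 0$.
\item \label{c:ii}
For each $x \in \mathbb{Z}[\alpha]$, the boundary of $\mathcal{G}(x)$ in $\mathbb{K}_\infty$ is a $\mu_\infty$-null set.
The family $\{\mathcal{G}(x):\, x \in \mathfrak{z}\}$ is a tiling of~$\mathbb{K}_\infty$.
\end{enumerate}
\end{corollary}

\subsection*{Stable pairs}
A \emph{monoid of maps} of a set~$\Lambda$ is a set of maps $\Lambda \to \Lambda$ that contains the identity and is closed under composition.

\begin{definition}
Let $\Sigma$ be a monoid of maps of~$\Lambda$.
A pair $(x,y) \in \Lambda^2$ is \emph{stable} for~$\Sigma$ if for every $\sigma \in \Sigma$ there is $\tau \in \Sigma$ with $\tau\sigma(x) = \tau\sigma(y)$.
\end{definition}

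Theorem~\ref{t:tiling} rests on the following result, which we prove first.

\begin{theorem} \label{t:stable}
Let $\Lambda$ be a nonzero subgroup of~$\mathbb{Q}^n$, and let $\Sigma$ be a monoid of maps of~$\Lambda$ with the following properties.
\renewcommand{\theenumi}{\alph{enumi}}
\begin{enumerate}
\item \label{h:trans}
$\Sigma$ contains all translations of~$\Lambda$.
\item \label{h:per}
For each $\sigma \in \Sigma$ there is an integer $q \ge 1$ such that $\sigma(x+qy) = \sigma(x) + qy$ for all $x, y \in \Lambda$.
\item \label{h:bound}
There is a constant~$c$ such that each finite set $E \subset \Lambda$ satisfies $\#\sigma(E) \le c$ for some $\sigma \in \Sigma$.
\end{enumerate}
Then $(v,0)$ is stable for some $v \in \Lambda \setminus \{0\}$.
\end{theorem}

\section{Existence of stable pairs} \label{s:stable}

In this section, $\Lambda$ and $\Sigma$ are as in Theorem~\ref{t:stable}.

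\subsection*{Admissible subgroups and cliques}
Suppose that an equivalence relation on~$\Lambda$ is preserved by all maps in~$\Sigma$.
By~(\ref{h:trans}), it is congruence modulo a subgroup, namely the class of~$0$.
We call the subgroups that arise in this way \emph{admissible}.
The group $\Lambda$ is admissible, and so is the intersection of two admissible subgroups.
Fix a nonzero admissible subgroup~$M$ of least rank, the rank being the dimension of the $\mathbb{Q}$-span.
If $L$ is admissible and $L \cap M \ne \{0\}$, then $L \cap M$ has the same rank as~$M$, so that
\begin{equation} \label{e:minimal}
\mbox{each element of $M$ has a positive integer multiple in $L$.}
\end{equation}

A finite set $C \subset \Lambda$ is a \emph{clique} if every $\sigma \in \Sigma$ is injective on~$C$.
Singletons and translates of cliques are cliques, and by~(\ref{h:bound}) no clique has more than $c$ elements.
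Let $m$ be the largest cardinality of a clique contained in~$M$.
A clique $C \subset M$ with $\#C = m$ will be called \emph{full}.

For a prime~$p$, let $\mathbb{F}_p[\Lambda]$ be the group ring, with basis $X^x$, $x \in \Lambda$, and multiplication $X^x X^y = X^{x+y}$.
For a finite set $E \subset \Lambda$, put $[E] = \sum_{x \in E} X^x$.
Each $\sigma \in \Sigma$ acts linearly on $\mathbb{F}_p[\Lambda]$ by $\sigma(X^x) = X^{\sigma(x)}$.
Define
\[
I_p = \big\{f \in \mathbb{F}_p[\Lambda]:\, \mbox{for every}\ \sigma \in \Sigma\ \mbox{there is}\ \tau \in \Sigma\ \mbox{with}\ \tau\sigma(f) = 0\big\}\,.
\]
Thus $(v,0)$ is stable if and only if $X^v - 1 \in I_p$.

\begin{lemma} \label{l:ideal}
The set $I_p$ is a $\Sigma$-invariant ideal.
If $C$ and $C'$ are full cliques, then $[C] \equiv [C'] \pmod{I_p}$.
\end{lemma}

\begin{proof}
Invariance is immediate from the definition.
Given $f, g \in I_p$ and $\sigma \in \Sigma$, choose $\tau$ with $\tau\sigma(f) = 0$ and then $\tau'$ with $\tau'\tau\sigma(g) = 0$.
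Then $\tau'\tau\sigma(f-g) = 0$, so $I_p$ is a subgroup.
It is an ideal because translations act as multiplication by the monomials~$X^x$.

For the second assertion, let $\sigma \in \Sigma$ and choose $\tau \in \Sigma$ such that $\tau\sigma(C \cup C')$ has as few elements as possible.
Then this set is a clique.
As $M$ is admissible, it lies in a coset of~$M$, and hence has at most $m$ elements.
Its subsets $\tau\sigma(C)$ and $\tau\sigma(C')$ both have $m$ elements, so they coincide.
Therefore $\tau\sigma([C]-[C']) = 0$.
\end{proof}

\begin{lemma} \label{l:dilation}
If $C$ is a full clique and $r \ge 1$ is coprime to~$m$, then $rC = \{rx:\, x \in C\}$ is a full clique.
\end{lemma}

\begin{proof}
It suffices to treat the case where $r = p$ is a prime.
Lemma~\ref{l:ideal} gives $[C]^2 = \sum_{x \in C} [C+x] \equiv m\,[C] \pmod{I_p}$.
Hence, in $\mathbb{F}_p[\Lambda]$,
\[
[pC] = [C]^p \equiv m^{p-1}\, [C] = [C] \pmod{I_p}\,.
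\]
So for each $\sigma \in \Sigma$ there is $\tau \in \Sigma$ with $\tau\sigma([pC]) = \tau\sigma([C])$.
The right-hand side is a sum of $m$ distinct monomials.
Consequently $\sigma$ is injective on the $m$-element set $pC \subset M$.
\end{proof}

\subsection*{Products of binomials}
From now on we work in $\mathbb{F}_2[\Lambda]$ and write $I = I_2$.

\begin{lemma} \label{l:product}
There are $\ell \ge 1$ and $v_1, \ldots, v_\ell \in M \setminus \{0\}$ such that
\begin{equation} \label{e:product}
(X^{v_1}-1) \cdots (X^{v_\ell}-1) \in I\,.
\end{equation}
\end{lemma}

\begin{proof}
Take a full clique~$C$, translated so that $0 \in C$, and expand
\[
P(Y) = \prod_{x \in C \setminus \{0\}} (Y - X^{mx}) = \sum_{t=0}^{m-1} g_t\, Y^t \qquad (g_t \in \mathbb{F}_2[\Lambda]).
\]
Since $P(X^{mx}) = 0$ for all $x \in C \setminus \{0\}$, Lemmas~\ref{l:dilation} and~\ref{l:ideal} yield
\[
P(1) = \sum_{x \in C} X^x P(X^{mx}) = \sum_{t=0}^{m-1} g_t\, [(1+tm)C] \equiv P(1)\, [C] \pmod{I}\,.
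\]
For any $v \in M \setminus \{0\}$ we have $(X^v-1)\,[C] = [C+v] - [C] \in I$.
Hence $(X^v-1)\, P(1) \in I$, and this product has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stable}]
Choose a product as in Lemma~\ref{l:product} with $\ell$ minimal.
If $\ell = 1$, then $(v_1,0)$ is stable and we are done.
Suppose that $\ell \ge 2$.
For integers $q \ge 1$, put
\[
G_q = (X^{qv_2}-1) \cdots (X^{qv_\ell}-1)\,,
\]
and write $x \sim y$ if $(X^x - X^y)\, G_q \in I$ for some~$q$.
As $G_q$ divides $G_{qq'}$, we may always replace $q$ by a multiple.
In particular, $\sim$ is an equivalence relation.

This relation is preserved by every $\sigma \in \Sigma$.
Indeed, let $(X^x - X^y)\, G_q \in I$, and enlarge $q$ so that (\ref{h:per}) holds for $\sigma$ and~$q$.
Then $\sigma$ commutes with multiplication by~$G_q$, whose exponents lie in~$q\Lambda$.
Thus
\[
(X^{\sigma(x)} - X^{\sigma(y)})\, G_q = \sigma\big((X^x - X^y)\, G_q\big) \in I\,.
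\]

It follows that $L = \{x \in \Lambda:\, x \sim 0\}$ is an admissible subgroup.
It contains $v_1$ by~\eqref{e:product}, so by~\eqref{e:minimal} it contains a positive multiple of~$v_2$.
Passing to a common multiple, we find $q \ge 1$ with $(X^{qv_2}-1)\, G_q \in I$.
In characteristic~$2$ we have $(X^{qv_2}-1)^2 = X^{2qv_2}-1$, and therefore
\[
(X^{2qv_2}-1) \prod_{i=3}^{\ell} (X^{qv_i}-1) \in I\,.
\]
This product has $\ell-1$ factors, contrary to the choice of~$\ell$.
\end{proof}

\section{The tiling theorem} \label{s:tiling}

We return to the setting of Theorem~\ref{t:tiling}.
Subtracting one digit from all the others and from itself translates~$\mathcal{F}$ and does not change~$\mathfrak{z}$.
In this section we therefore assume that $0 \in \mathcal{D}$, so that $\mathfrak{z}$ is the ideal generated by~$\mathcal{D}$.
Put $N = \#\mathcal{D}$.

\subsection*{Preliminaries}
We use the classical fact that the ring of $S_\alpha$-integers $\mathcal{O}_{S_\alpha} = \bigcup_{k \ge 0} \mathfrak{b}^{-k}$ is a lattice in~$\mathbb{K}_\alpha$.
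(The field $K$ is a lattice in its ad\`ele ring \cite[Section~14]{Cas67}; intersect it with the open subgroup $\mathbb{K}_\alpha \times \prod_{\mathfrak{p} \notin S_\alpha} \mathcal{O}_\mathfrak{p}$ and drop the compact second factor.)

\begin{lemma} \label{l:lattice}
Every nonzero ideal $J$ of $\mathbb{Z}[\alpha]$ is a lattice in~$\mathbb{K}_\alpha$ and satisfies $[J : \alpha J] = N$.
Multiplication by~$\alpha$ scales $\mu$ by the factor~$N$, and $N \ge 2$.
\end{lemma}

\begin{proof}
Choose an integer $q \ge 1$ with $q\mathcal{O} \subseteq \mathbb{Z}[\alpha]$.
Since $\mathfrak{b}^{-k} = \mathfrak{b}^{-k}(\mathfrak{a}^k + \mathfrak{b}^k) = \alpha^k \mathcal{O} + \mathcal{O}$, we have $q\mathcal{O}_{S_\alpha} \subseteq \mathbb{Z}[\alpha] \subseteq \mathcal{O}_{S_\alpha}$.
For any $x \in J \setminus \{0\}$, the group $J$ thus lies between the lattices $qx\mathcal{O}_{S_\alpha}$ and~$\mathcal{O}_{S_\alpha}$, so it is a lattice.
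Multiplication by~$\alpha$ scales $\mu$ by a constant greater than~$1$.
Comparing the covolumes of $J$ and $\alpha J$ shows that this constant is $[J : \alpha J]$, and the choice $J = \mathbb{Z}[\alpha]$ shows that it is~$N$.
\end{proof}

\subsection*{Differences of digit expansions}
Define two maps of $\mathbb{Z}[\alpha]$ by
\[
A(x) = \alpha x \qquad \mbox{and} \qquad T(\alpha x + d) = x \qquad (x \in \mathbb{Z}[\alpha],\ d \in \mathcal{D}).
\]
Let $\Sigma^*$ be the monoid generated by $A$, $T$, and the translations of~$\mathbb{Z}[\alpha]$.
Let $\Sigma$ be the submonoid of those maps that can be written as a word in the generators in which $A$ and $T$ occur equally often.

\begin{lemma} \label{l:hyp}
The group $\Lambda = \mathbb{Z}[\alpha]$ and the monoid $\Sigma$ satisfy the assumptions of Theorem~\ref{t:stable}.
\end{lemma}

\begin{proof}
We have $\mathbb{Z}[\alpha] \subset K \simeq \mathbb{Q}^n$, and (\ref{h:trans}) is clear.

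Let $\sigma$ be a word in which $A$ and $T$ each occur $k$ times, and apply it letter by letter to $x + \alpha^k y$ and to~$x$.
Translations keep the difference of the two points, and $A$ multiplies it by~$\alpha$.
The map $T$ divides it by~$\alpha$ provided that it lies in $\alpha\mathbb{Z}[\alpha]$, which is the case at each of the $k$ occurrences of~$T$.
Hence $\sigma(x + \alpha^k y) = \sigma(x) + \alpha^k y$.
As $\mathbb{Z}[\alpha]/\alpha\mathbb{Z}[\alpha]$ has order~$N$, we have $N \in \alpha\mathbb{Z}[\alpha]$, so (\ref{h:per}) holds with $q = N^k$.

Finally, $T^k(x) = \alpha^{-k} x - \sum_{j=1}^k d_j \alpha^{-j}$ for suitable $d_j \in \mathcal{D}$, so $T^k(x) \in \alpha^{-k} x - \mathcal{F}$.
Fix a compact neighborhood $U$ of~$0$ in~$\mathbb{K}_\alpha$.
If $E \subset \mathbb{Z}[\alpha]$ is finite and $k$ is large, then $T^k(E)$ lies in $\mathbb{Z}[\alpha] \cap (U - \mathcal{F})$.
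This set is finite by Lemma~\ref{l:lattice} and does not depend on~$E$.
Taking $\sigma = A^k T^k$ gives~(\ref{h:bound}).
\end{proof}

\begin{proposition} \label{p:diff}
Every element of $\mathfrak{z}$ lies in $\Delta = \bigcup_{k \ge 1} (\mathcal{D}_k - \mathcal{D}_k)$.
\end{proposition}

\begin{proof}
Stability for~$\Sigma^*$ is an equivalence relation; for transitivity, merge the first pair and then the image of the second.
It is preserved by~$\Sigma^*$.
Hence it is congruence modulo a subgroup $H$ of~$\mathbb{Z}[\alpha]$, and since $A$ and $T$ fix~$0$, we have $\alpha H \subseteq H$ and $T(H) \subseteq H$.
In particular, $H$ is an ideal.

By Theorem~\ref{t:stable} and Lemma~\ref{l:hyp}, some pair $(v,0)$ with $v \ne 0$ is stable for~$\Sigma$.
Each element of~$\Sigma^*$, followed by a suitable power of $A$ or of~$T$, belongs to~$\Sigma$.
So this pair is also stable for~$\Sigma^*$, and $H \ne \{0\}$.

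For $x \in H$, the digit $x - \alpha T(x)$ lies in~$H$ and is congruent to $x$ modulo~$\alpha H$.
Thus $\mathcal{D} \cap H$ meets all classes of $H/\alpha H$.
By Lemma~\ref{l:lattice} there are $N = \#\mathcal{D}$ such classes.
Therefore $\mathcal{D} \subseteq H$, and so $\mathfrak{z} \subseteq H$.
In particular, for each $x \in \mathfrak{z}$ there is $\sigma \in \Sigma^*$ with $\sigma(x) - \sigma(0) = 0 \in \Delta$.

It remains to show that $\sigma(x) - \sigma(y) \in \Delta$ implies $x - y \in \Delta$, and it is enough to do so for the generators~$\sigma$ of~$\Sigma^*$.
For translations this is trivial.
For~$T$ it follows from $\Delta = \alpha\Delta + \mathcal{D} - \mathcal{D}$.
For~$A$, write $\alpha(x-y) = \alpha z + d - d'$ with $z \in \Delta$ and $d, d' \in \mathcal{D}$.
Then $d \equiv d'$ modulo $\alpha\mathbb{Z}[\alpha]$, so $d = d'$ and $x - y = z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tiling}]
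By Lemma~\ref{l:lattice}, the ideal $\mathfrak{z}$ is a lattice and $[\mathfrak{z} : \alpha\mathfrak{z}] = N$.
The $N$ digits lie in~$\mathfrak{z}$ and are incongruent modulo~$\alpha\mathfrak{z}$, so $\mathfrak{z} = \mathcal{D} + \alpha\mathfrak{z}$.
By~\eqref{e:set}, the closed set $\mathcal{F} + \mathfrak{z}$ therefore satisfies $\alpha(\mathcal{F} + \mathfrak{z}) = \mathcal{F} + \mathfrak{z}$.
Hence it contains $\bigcup_{k \ge 0} \alpha^{-k}\mathfrak{z}$, which is dense because $\mathfrak{z}$ is a lattice and $\alpha^{-1}$ is a contraction.
Thus $\mathcal{F} + \mathfrak{z} = \mathbb{K}_\alpha$; in particular, $\mu(\mathcal{F}) > 0$.

Now let $x \in \mathfrak{z} \setminus \{0\}$.
By Proposition~\ref{p:diff}, we have $x = d - d'$ with distinct $d, d' \in \mathcal{D}_k$ for some~$k$.
Since $\#\mathcal{D}_k \le N^k$, Lemma~\ref{l:lattice} and~\eqref{e:set} give
\[
N^k \mu(\mathcal{F}) = \mu(\mathcal{F} + \mathcal{D}_k) \le N^k \mu(\mathcal{F}) - \mu\big((\mathcal{F}+d) \cap (\mathcal{F}+d')\big)\,.
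\]
So $(\mathcal{F}+x) \cap \mathcal{F}$ is a null set.
As $\mathfrak{z}$ is a countable group, the theorem follows.
\end{proof}

\begin{remark}
Irreducibility enters through Lemma~\ref{l:lattice}: because $K$ is a field, one nonzero element of~$H$ makes $H$ a lattice.
Some assumption of this kind is necessary.
For $\mathbf{A} = \big(\begin{smallmatrix} 2 & 1 \\ 0 & 2 \end{smallmatrix}\big)$ and $\mathcal{D} = \{0,3\} \times \{0,1\}$, the smallest $\mathbf{A}$-invariant lattice containing $\mathcal{D}-\mathcal{D}$ is~$\mathbb{Z}^2$, but the translates of the tile by~$\mathbb{Z}^2$ cover almost every point three times; see \cite[Example~2.3]{LW96}.
\end{remark}

\section{Intersective tiles} \label{s:intersective}

We no longer assume that $0 \in \mathcal{D}$.
As in \cite[Section~6]{ST15}, we bound the measure of the boundaries of the intersective tiles by inflating them.
An equidistribution argument takes the place of the counting estimates used there.

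\begin{proof}[Proof of Corollary~\ref{c:slices}]
By Theorem~\ref{t:tiling}, the locally finite family $\{\mathcal{F}+x:\, x \in \mathfrak{z}\}$ of compact sets covers~$\mathbb{K}_\alpha$.
Baire's theorem shows that $\mathcal{F}$ has an interior point.
By~\eqref{e:set}, $\mathcal{F}$ is a union of arbitrarily small sets $\alpha^{-k}(\mathcal{F}+d)$, each with an interior point, so it is the closure of its interior.
By local finiteness, every point of $\partial\mathcal{F}$ lies in a second tile, so $\mu(\partial\mathcal{F}) = 0$.
This proves~(\ref{c:i}).

The set $B = \partial\mathcal{F} + \mathbb{Z}[\alpha]$ is closed and $\mu$-null, and $\alpha B \subseteq B$ by~\eqref{e:set}.
It contains the boundary of each $\mathcal{G}(x)$.
It also contains every point that lies in two tiles of the tiling in Theorem~\ref{t:tiling}, as these tiles have disjoint interiors.
Since the sets $\mathcal{G}(x)$, $x \in \mathfrak{z}$, cover~$\mathbb{K}_\infty$, assertion~(\ref{c:ii}) will follow if $\mu_\infty(B \cap Q) = 0$ for each ball $Q \subset \mathbb{K}_\infty$.

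Let $\nu_k$ be the image of the normalized Lebesgue measure on $\alpha^k Q$ in the compact group $G = \mathbb{K}_\alpha/\mathbb{Z}[\alpha]$.
For $w \in \mathbb{K}_\infty$, the measure of the symmetric difference of $Q$ and $Q + \alpha^{-k} w$ tends to~$0$.
Hence every weak limit point of $(\nu_k)$ is invariant under translation by~$\mathbb{K}_\infty$.
By the Strong Approximation Theorem \cite[Section~15]{Cas67}, the projection of $\mathcal{O}_{S_\alpha}$ to $\mathbb{K}_\mathfrak{b}$ is dense.
The same is then true for $\mathbb{Z}[\alpha]$, which contains $q\mathcal{O}_{S_\alpha}$ for some $q \ge 1$.
So $\mathbb{K}_\infty$ has dense image in~$G$, and $\nu_k$ converges weakly to the Haar probability measure.
The image $B'$ of $B$ in~$G$ is a closed null set, so $\nu_k(B') \to 0$.
Finally, $\alpha^k(B \cap Q) \subseteq B \cap \alpha^k Q$ gives
\[
\frac{\mu_\infty(B \cap Q)}{\mu_\infty(Q)} \le \frac{\mu_\infty(B \cap \alpha^k Q)}{\mu_\infty(\alpha^k Q)} = \nu_k(B') \longrightarrow 0\,. \qedhere
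\]
\end{proof}

\end{document}
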